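# Optimal habitats of arbitrary volume: boundary contact always holds, connectedness fails even in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the favourable sets that minimise the positive principal eigenvalue of the Neumann Laplacian with an indefinite weight. They have been widely expected to be connected and to meet the boundary. In general domains this was known only for small volume. We decide both questions. In every Lipschitz domain and for every admissible volume, each component of an optimal set meets the boundary in a set of positive surface measure. In convex domains we bound this measure from below, uniformly in the domain. Connectedness is false. It fails in smooth simply connected planar domains, and in smooth strictly convex domains of high dimension.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected Lipschitz domain, and let $\beta>0$. Call $\delta$ *admissible* if $0<\delta<\beta|\Omega|/(1+\beta)$. Write $m_E=(1+\beta)1_E-\beta$ and
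$$
\Lambda(\delta)=\min\Big\{\frac{\int_\Omega|\nabla f|^2}{\int_\Omega m_Ef^2}:\ E\subset\Omega,\ |E|=\delta,\ f\in H^1(\Omega),\ \int_\Omega m_Ef^2>0\Big\}.
$$
A minimising set $D$ is the arrangement of resources that best favours the survival of a population in the diffusive logistic model. Minimisers exist [LY]. If $u>0$ is the eigenfunction, then $D=\{u>t\}$ up to a null set, for some $t>0$. We always use this open representative.

### Previous results

In one dimension $D$ is an interval at an end of $\Omega$ [CC, LY]. Rearrangement gives connectedness and boundary contact in boxes [BHR, LLNP], and monotonicity along the axis in cylinders [AC].

For general smooth domains, Mazzoleni, Pellacci and Verzini [MPV] proved the following **for sufficiently small $\delta$**:

- $u$ has a unique local maximum point, and it lies on $\partial\Omega$;
- $D$ is connected;
- $\mathcal H^{N-1}(\partial D\cap\partial\Omega)\ge C\delta^{(N-1)/N}$.

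With Ferreri [FMPV], they later showed that, as $\delta\to0$, $D$ is nearly spherical and concentrates where the mean curvature is maximal. For arbitrary $\delta$, [MPV] describes the listed properties as widely expected but unknown; see also [MNP, Open Problem 1]. I know of no earlier result on these questions for general domains and arbitrary volume.

### New results

**Theorem 1 (boundary contact).** Let $D=\{u>t\}$ be optimal, for any $\beta>0$ and any admissible $\delta$.

(a) Every connected component $D_1$ of $D$ contains $\Omega\cap B_r(x)$ for some $x\in\partial\Omega$ and $r>0$. In particular, $\mathcal H^{N-1}(\partial D_1\cap\partial\Omega)>0$.

(b) If $\Omega$ is convex, then $\mathcal H^{N-1}(\partial D\cap\partial\Omega)\ge C\delta^{(N-1)/N}$, where $C>0$ depends only on $N$ and $\beta$.

Call an optimiser *split* if $u<t$ on $\overline\Omega\cap\{x_1=0\}$ and $D$ meets both $\{x_1>0\}$ and $\{x_1<0\}$. In that case $D$ and $\overline D$ are disconnected, and $u$ has at least two local maximum points.

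**Theorem 2 (convex counterexamples).** There is $\beta_0>0$ such that for every $\beta\in(0,\beta_0)$ and every $N\ge N_0(\beta)$ the following holds. There are a bounded, $C^\infty$, strictly convex domain $\Omega\subset\mathbb R^N$ and a nonempty open interval of admissible volumes for which every optimiser is split.

**Theorem 3 (counterexamples in all dimensions).** For every $N\ge2$ and every $\beta>0$, there are a bounded $C^\infty$ domain $\Omega\subset\mathbb R^N$, diffeomorphic to a ball, and a nonempty open interval of admissible volumes for which every optimiser is split.

Theorem 2 contrasts with the relative isoperimetric problem, whose minimisers in strictly convex domains are connected [SZ]. We do not estimate $N_0$. Connectedness in convex domains of low dimension, including the plane, remains open.

### Methods

Theorem 1 is in the spirit of Earnshaw's theorem: a component that avoids the boundary is unstable under some infinitesimal translation. Baker, Loss and Stolz [BLS] found a related effect for translates of a fixed potential in boxes and strictly convex domains. We avoid convexity by taking test functions from the whole-space resolvent. We also need no regularity theory for the free boundary, which is incomplete for volume-constrained problems when $N\ge3$; see [CKT, FMP].

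For Theorem 2 we analyse a limit problem on a slightly obtuse triangle with an exponential weight, and then realise the weight using extra dimensions. Passing from log-concave measures to convex bodies is also the strategy of de Dios Pont's counterexample to the hot spots conjecture [dDP]. The mechanism on the triangle is different.

## 2. A gradient bound

The following is a standard two-point maximum principle, as in [AnC].

**Lemma 4.** Let $K$ be a bounded convex domain, $e$ a constant vector, and $F\in L^\infty(K)$. If $-\Delta f+e\cdot\nabla f=F$ in $K$ with Neumann conditions, then
$$\|\nabla f\|_\infty^2\le\|F\|_\infty\operatorname{osc}f,\qquad\text{and hence}\qquad \|\nabla f\|_\infty\le\|F\|_\infty\operatorname{diam}K .$$

*Proof.* Assume first that $K$ is smooth and strictly convex and that $F$ is smooth. Take $M>\|F\|_\infty$ and $d=2(\operatorname{osc}f/M)^{1/2}$. Let $\omega(r)=M(2dr-r^2)/4$ for $r\le d$, and $\omega(r)=\operatorname{osc}f$ for $r\geq d$.

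Suppose $f(x)-f(y)-\omega(|x-y|)$ has a positive maximum. There $0<|x-y|<d$, so $\omega'>0$. Strict convexity and the Neumann condition then force $x,y\in K$. Hence $\nabla f(x)=\nabla f(y)$ and $\Delta f(x)-\Delta f(y)\le4\omega''=-2M$, which contradicts the equation. Thus $\|\nabla f\|_\infty^2\le\omega'(0)^2=M\operatorname{osc}f$.

In general, approximate $K$ from outside, and approximate $F$ by smooth functions satisfying the compatibility condition. Up to additive constants, the solutions are equi-Lipschitz and converge to $f$. ∎

## 3. Proof of Theorem 1

Put $\lambda=\Lambda(\delta)$, $\kappa=\beta\lambda$ and $c=\lambda+\kappa$. Then $u\in C(\overline\Omega)\cap C^1(\Omega)$ solves $-\Delta u+\kappa u=cu1_D$ with Neumann conditions. Define
$$\mathfrak a_U(f)=\int_U\big(|\nabla f|^2+\kappa f^2\big),\qquad Q(f)=\mathfrak a_\Omega(f)-c\int_Df^2 .$$
Optimality says that $\mathfrak a_\Omega(f)\ge c\int_Ef^2$ for all $f\in H^1(\Omega)$ whenever $|E|=\delta$. Since $Q(u+s\psi)=s^2Q(\psi)$, we get
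$$
s^2Q(\psi)\ge c\int_\Omega(1_E-1_D)\big((u+s\psi)^2-t^2\big)\qquad\text{whenever }|E|=\delta.\tag{1}
$$

Let $\sigma=\mathcal H^{N-1}$, and let $n$ be the outer normal of $\Omega$. Set
$$\Gamma=\{x\in\Omega:u=t,\ \nabla u\ne0\},\qquad\nu=\nabla u/|\nabla u|.$$
Then $\Gamma$ is a $C^1$ hypersurface. It is nonempty, by Hopf's lemma applied in a ball contained in $D$ that touches $\partial D\cap\Omega$.

**Lemma 5.** $|\{t<u<t+\varepsilon\}|=O(\varepsilon)$ as $\varepsilon\to0$.

*Proof.* Choose disjoint closed balls $B_1,B_2\subset\Omega$ centred on $\Gamma$. There is $C_0$ such that, for all small $m$, each $B_i\setminus D$ contains a set $F$ of measure $m$ on which $u\ge t-C_0m$.

Fix $x\in\overline\Omega$. Points have zero capacity because $N\geq2$. So there is a Lipschitz function $\psi$ that equals $-1$ on a neighbourhood $O$ of $x$, vanishes on one of the $B_i$, and satisfies $Q(\psi)<ct/(32C_0)$.

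Let $A=O\cap\{t<u<t+\varepsilon\}$, $m=|A|$ and $s=8C_0m$. Note that $m\to0$ as $\varepsilon\to0$. Suppose $s\ge2\varepsilon$, with $\varepsilon$ small, and take $F$ in the ball where $\psi=0$. Then
$$t^2-(u-s)^2\ge ts/2\ \text{ on }A,\qquad u^2-t^2\ge-2tC_0m\ \text{ on }F.$$
Now (1) with $E=(D\setminus A)\cup F$ gives $64C_0^2m^2Q(\psi)\ge2ctC_0m^2$, a contradiction. Hence $m\le\varepsilon/(4C_0)$. Finitely many of the sets $O$ cover $\overline\Omega$. ∎

The next lemma is a second variation inequality of the type used in [MW, CKT].

**Lemma 6.** Let $\psi\in H^1(\Omega)$ be bounded and continuous, and let $\Gamma'\subset\Gamma$ be compact. There is a constant $\bar\psi$ with $|\bar\psi|\le\|\psi\|_\infty$ and
$$Q(\psi)\ge ct\int_{\Gamma'}\frac{(\psi-\bar\psi)^2}{|\nabla u|}\,d\sigma .$$

*Proof.* Write $d\hat\sigma=d\sigma/|\nabla u|$ on $\Gamma$. Take $g,g_0\in C_c^1(\Omega\cap\{\nabla u\ne0\})$ with $\int g\,d\hat\sigma=0$ and $\int g_0\,d\hat\sigma=1$. Use local coordinates in which $u$ is the last coordinate.

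The volume of $E=\{u+sg+s'g_0>t\}$ is continuous near $(s,s')=0$ and equals $\delta+s'+o(|s|+|s'|)$. So it equals $\delta$ for some $s'=o(s)$. For this $E$, the right side of (1) is
$$c\int_\Gamma\int_0^{sg}2t(s\psi-r)\,dr\,d\hat\sigma+o(s^2).$$
Therefore $Q(\psi)\ge ct\int(2g\psi-g^2)\,d\hat\sigma$. Now let $g$ approximate $(\psi-\bar\psi)1_{\Gamma'}$, where $\bar\psi$ is the $\hat\sigma$-mean of $\psi$ on $\Gamma'$. ∎

Let $D_1$ be either a component of $D$ or all of $D$. Put
$$\Gamma_1=\Gamma\cap\partial D_1,\qquad\Sigma=\{x\in\partial\Omega\cap\partial D_1:u(x)>t\}.$$
Since $\Omega$ is Lipschitz, each $x\in\Sigma$ satisfies $\Omega\cap B_r(x)\subset D_1$ for small $r$. So (a) amounts to $\Sigma\neq\emptyset$.

**Lemma 7.** We have $\sigma(\Gamma_1)<\infty$ and $\int_{\Gamma_1}|\nabla u|\,d\sigma\le\lambda\int_{D_1}u$. As distributions on $\mathbb R^N$,
$$\nabla1_{D_1}=\nu\,\sigma|_{\Gamma_1}-n\,\sigma|_\Sigma .$$
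In particular, $\int_{\Gamma_1}\nu\,d\sigma=\int_\Sigma n\,d\sigma$.

*Proof.* Let $\chi_\varepsilon=1_{D_1}\min\{(u-t)/\varepsilon,1\}\in H^1(\Omega)$ and $S_\varepsilon=D_1\cap\{u<t+\varepsilon\}$. The trace of $\chi_\varepsilon$ tends to $1_\Sigma$. For Lipschitz $\zeta$, testing the equation with $\zeta\chi_\varepsilon$ gives
$$
\frac1\varepsilon\int_{S_\varepsilon}\zeta|\nabla u|^2=\lambda\int_\Omega\zeta u\chi_\varepsilon-\int_\Omega\chi_\varepsilon\nabla u\cdot\nabla\zeta.\tag{2}
$$
Locally in $\Omega\cap\{\nabla u\ne0\}$, the measures $\nabla\chi_\varepsilon\,dx$ and $|\nabla\chi_\varepsilon|\,dx$ converge weakly to $\nu\sigma|_{\Gamma_1}$ and $\sigma|_{\Gamma_1}$. Their total masses are bounded by Lemma 5, so $\sigma(\Gamma_1)<\infty$. Taking $\zeta=1$ in (2) gives the second assertion.

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. The formula for $\nabla 1_{D_1}$ follows from the divergence theorem for $\chi_\varepsilon$, provided the mass of $|\nabla\chi_\varepsilon|$ on $\{|\nabla u|<h\}\cup\{d<h\}$ tends to zero with $h$, uniformly in small $\varepsilon$. On the first set this mass is $O(h)$, by Lemma 5. For the second set we use
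$$
\frac1h\int_{\{d<2h\}}|\nabla u\cdot\nabla d|\to0\qquad(h\to0).\tag{3}
$$

If $\Omega$ is smooth, (3) follows from $u\in C^1(\overline\Omega)$ and the Neumann condition. In a Lipschitz domain, the gradient of a harmonic function with $L^2$ Neumann data has nontangential maximal function in $L^2(\partial\Omega)$. It also has nontangential limits a.e., whose normal component is the datum [JK, MT]. Apply this to $u$ minus a Newtonian potential of class $C^{1}(\mathbb R^N)$. Since $\nabla d\to-n$ nontangentially wherever $\partial\Omega$ has a tangent plane, dominated convergence gives (3).

Finally take $\zeta=\min\{1,(2-d/h)_+\}$ in (2). By (3), $\varepsilon^{-1}\int_{S_\varepsilon\cap\{d<h\}}|\nabla u|^2\to0$ as $h\to0$, uniformly in $\varepsilon$. Cauchy–Schwarz and Lemma 5 finish the proof. ∎

Let $\rho=u1_{D_1}$, extended by zero to $\mathbb R^N$. Let $w\in H^2(\mathbb R^N)$ solve
$$-\Delta w+\kappa w=c\rho\quad\text{in }\mathbb R^N.$$
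Then $w>0$, and $\nabla w$ is bounded and continuous.

**Proposition 8.** $\displaystyle\ \kappa\int\rho\,(u-w)\le2(N+1)\|\nabla w\|_\infty\int_\Sigma u\,d\sigma .$

*Proof.* Put $H=\int\rho(-\Delta w)$. The equation for $w$ gives
$$
\sum_i\mathfrak a_{\mathbb R^N}(\partial_iw)=cH,\qquad H=\lambda\int\rho^2+\kappa\int\rho(u-w).\tag{4}
$$
Write $\rho=(u-t)1_{D_1}+t1_{D_1}$ and use Lemma 7. This gives
$$
H=\int_{D_1}\nabla u\cdot\nabla w+t\int_{\Gamma_1}\nu\cdot\nabla w\,d\sigma-\int_\Sigma u\,\partial_nw\,d\sigma.\tag{5}
$$
Testing the equation for $u$ gives $\int_{D_1}|\nabla u|^2=\lambda\int_{D_1}u(u-t)$. With Lemma 7,
$$
\int_{D_1}|\nabla u|^2+t\int_{\Gamma_1}|\nabla u|\,d\sigma\le\lambda\int\rho^2.\tag{6}
$$

Apply Lemma 6 to $\psi=\partial_iw$, using the elementary inequalities
$$\psi^2\ge2\psi\,\partial_iu-(\partial_iu)^2\ \text{ on }D_1,\qquad\frac{(\psi-\bar\psi)^2}{|\nabla u|}\ge2(\psi-\bar\psi)\nu_i-|\nabla u|\nu_i^2\ \text{ on }\Gamma'.$$
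Let $\Gamma'$ exhaust $\Gamma_1$ and sum over $i$. By (5), (6) and the bound $|\int_{\Gamma_1}\nu_i\,d\sigma|\le\sigma(\Sigma)$,
$$
H\ge\frac1c\sum_i\mathfrak a_\Omega(\partial_iw)\ge2H+2\int_\Sigma u\,\partial_nw\,d\sigma-\lambda\int\rho^2-2Nt\|\nabla w\|_\infty\,\sigma(\Sigma).
$$
Now use the second identity in (4), and $t<u$ on $\Sigma$. ∎

**Proof of Theorem 1(a).** Let $u_1$ solve $-\Delta u_1+\kappa u_1=c\rho$ in $\Omega$ with Neumann conditions. The maximum principle gives $u\ge u_1$. Hence
$$
c\int\rho u\ge c\int\rho u_1=\max_{f\in H^1(\Omega)}\Big(2c\int\rho f-\mathfrak a_\Omega(f)\Big)>2c\int\rho w-\mathfrak a_{\mathbb R^N}(w)=c\int\rho w .
$$
The strict inequality comes from taking $f=w$, which is positive outside $\Omega$. Proposition 8 now gives $\sigma(\Sigma)>0$. ∎

**Proof of Theorem 1(b).** Take $D_1=D$. Here $C$ and $\varepsilon$ denote positive constants depending only on $N$ and $\beta$. We use the following result from [MPV, Section 2]. There is $I=I(N,\beta)>0$ such that
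$$
\int_{\mathbb R^N}|\nabla f|^2\ge I|E|^{-2/N}\int_{\mathbb R^N}m_Ef^2\qquad(f\in H^1(\mathbb R^N),\ 0<|E|<\infty).\tag{7}
$$
When $E$ is a ball, equality is attained by a positive, radially decreasing $C^1$ eigenfunction.

For $x_0\in\overline\Omega$, choose $R$ with $|B_R(x_0)\cap\Omega|=\delta$. By convexity, the eigenfunction of $B_R(x_0)$ has nonpositive normal derivative on $\partial\Omega$. Using it as a test function gives $\lambda\le I|B_R|^{-2/N}$. We apply this twice.

First let $x_0$ be a maximum point of $u$. Lemma 4 gives $|\nabla u|\le\sqrt c\,\|u\|_\infty\le C\|u\|_\infty/R$. So $u\ge\|u\|_\infty/2$ on $B_{\varepsilon R}(x_0)\cap\Omega$. By convexity this set has measure between $\varepsilon^N\delta$ and $\delta$. Since $D$ is a superlevel set,
$$
\int\rho^2\ge C^{-1}\delta\|u\|_\infty^2.\tag{8}
$$

Next let $x_0\in\partial\Omega$. Then $|B_R|\ge2\delta$, so $\lambda\le I(2\delta)^{-2/N}$. Put
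$$X=\int_{\mathbb R^N}|\nabla w|^2,\qquad Y=\kappa\int_{\mathbb R^N} w^2,\qquad P=c\int_Dw^2.$$
By (7), $P\le2^{-2/N}X+Y$. Hölder's inequality and the $W^{1,1}$ Sobolev inequality for $w^2$ give
$$P\le Cc\,\delta^{1/N}\|w\|_2\|\nabla w\|_2\le C\sqrt{XY}.$$
Together these bounds imply $P\le(1-\varepsilon)(X+Y)$. Since $X+Y=c\int\rho w\le(cP\int\rho^2)^{1/2}$, we get $\int\rho w\le(1-\varepsilon)\int\rho^2$.

The kernel of $(-\Delta+\kappa)^{-1}$ has gradient bounded by $C|x|^{1-N}$. Hence $\|\nabla w\|_\infty\le Cc\|u\|_\infty\delta^{1/N}$. Proposition 8 and (8) now give $\kappa\delta\le Cc\,\delta^{1/N}\sigma(\Sigma)$. Since $c/\kappa=(1+\beta)/\beta$, this is the claim. ∎

## 4. From weighted problems to smooth domains

Put $b=\beta/(1+\beta)$. Let $K\subset\mathbb R^k$ be a bounded convex domain. Let $\mu$ be a probability measure on $K$ whose density $\omega$ is positive and Lipschitz on $\overline K$. Write
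$$Lf=\omega^{-1}\operatorname{div}(\omega\nabla f),\qquad\Theta_v=\Big\{\theta:\ 0\le\theta\le1,\ \int\theta\,d\mu=v\Big\}.$$
We consider two problems for pairs $(\theta,f)\in\Theta_v\times H^1(K)$.

- $(P_{b,v})$, for $0<v<b$: minimise $\int|\nabla f|^2d\mu\big/\int(\theta-b)f^2d\mu$, with $f\ge0$ and positive denominator.
- $(J_v)$, for $0<v<1$: maximise $J(\theta,f)=\int\big(2(\theta-v)f-|\nabla f|^2\big)d\mu$, with $\int f\,d\mu=0$.

The first is the weighted version of our problem, with $v=\delta/|\Omega|$ and with minimum $c$ corresponding to $(1+\beta)\Lambda$. In the second, adding a constant to $f$ does not change $J$.

Optimisers exist by the direct method. They solve $-Lf=c(\theta-b)f$ with $f>0$, respectively $-Lf=\theta-v$, under Neumann conditions. They are Hölder continuous on $\overline K$.

Moreover, $\theta=1_{\{f>t\}}$ for some $t$. Indeed, the bathtub principle gives this off the set $\{f=t\}$. On that set we may replace $\theta$ by a characteristic function without losing optimality. The equation then has an a.e. nonzero right side, so the level set is null.

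Since $f$ is continuous and $K$ is connected, $\mu\{f>s\}>v$ for $s<t$ and $\mu\{f>s\}<v$ for $s>t$. Thus thresholds converge whenever the functions converge in measure and the measures and volumes converge. We define *split* as in Section 1. If such a sequence converges uniformly to a split optimiser, its terms are eventually split.

**Lemma 9.** Suppose every optimiser of $(J_b)$ on $(K,\mu)$ is split. Let the densities of $\mu_n$ converge uniformly to that of $\mu$, and let $v_n\uparrow b$. Then, for large $n$, every optimiser of $(P_{b,v_n})$ on $(K,\mu_n)$ is split.

*Proof.* Let $c_n$ be the minimum and let $(\theta_n,f_n)$ be any optimiser. Every $\theta\in\Theta_b(\mu)$ is a uniform limit of elements of $\Theta_{v_n}(\mu_n)$: take convex combinations with $0$ or $1$.

Approximate an optimiser $(\theta,z)$ of $(J_b)$ in this way, and test with $f=1+C(b-v_n)z$ for a large fixed $C$. Since $\int(\theta-b)z\,d\mu>0$, the denominator is eventually at least $b-v_n$. So $c_n=O(b-v_n)\to0$.

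Normalise $f_n=1+c_nz_n$ with $\int z_n\,d\mu_n=0$. The inequality $\int|\nabla f|^2d\mu_n\ge c_n\int(\theta-b)f^2d\mu_n$ holds for all $f\in H^1(K)$ and $\theta\in\Theta_{v_n}(\mu_n)$. For $f=1+c_nz$ with $z$ of mean zero, it reads
$$\int\big(2\theta z-|\nabla z|^2+c_n(\theta-b)z^2\big)d\mu_n\le\frac{b-v_n}{c_n}.$$
Equality holds at $(\theta_n,z_n)$, so this pair maximises the left side.

Also $-L_nz_n=(\theta_n-b)(1+c_nz_n)$. The Poincaré inequality and De Giorgi's estimates bound $z_n$ in $H^1(K)$ and in a Hölder space on $\overline K$. Along subsequences, $z_n$ converges uniformly and weakly in $H^1$, and $\theta_n$ converges weakly-$*$. By lower semicontinuity of the Dirichlet integral, each limit is an optimiser of $(J_b)$, and so is split. The claim follows. ∎

Now let $r$ be positive and Lipschitz on $\overline K$, let $n\geq1$, and set
$$\Omega^0=\{(x,y)\in K\times\mathbb R^n:|y|<r(x)\}.$$
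Let $\Omega^j\supset\Omega^0$ be smooth domains that lie in the $1/j$-neighbourhood of $\Omega^0$ and satisfy a uniform cone condition. Put
$$\Omega_j=\{(x,y/j):(x,y)\in\Omega^j\}.$$

**Lemma 10.** Let $\mu$ be proportional to $r^ndx$, and suppose every optimiser of $(P_{b,v})$ on $(K,\mu)$ is split. If $j$ is large and $\big|\delta/|\Omega_j|-v\big|<1/j$, then every optimiser for $\Lambda(\delta)$ in $\Omega_j$ is split.

*Proof.* Take any sequence of such optimisers and pull them back to $\Omega^j$. We obtain sets $D_j=\{u_j>t_j\}$, with $\|u_j\|_2=1$ and
$$-\Delta_xu_j-j^2\Delta_yu_j=c_j(1_{D_j}-b)u_j$$
under the natural boundary condition. Lipschitz test functions of $x$ alone, together with the bathtub principle, give $\limsup c_j\le c$. Here $c$ is the minimum of $(P_{b,v})$.

The cone condition gives a uniform Sobolev embedding $H^1(\Omega^j)\subset L^p(\Omega^j)$ for some $p>2$. Testing with powers of $u_j$ (Moser iteration) therefore bounds $\|u_j\|_\infty$ uniformly. Only the lower ellipticity bound is used in this step.

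Along a subsequence, $u_j$ converges weakly in $H^1(\Omega^0)$ and strongly in $L^2(\Omega^0)$. The limit is nonzero because $|\Omega^j\setminus\Omega^0|\to0$. It is a function $f(x)$ because $\|\nabla_yu_j\|_2=O(1/j)$. Let $\theta\in\Theta_v$ be the fibre average of a weak-$*$ limit of $1_{D_j}$. Then
$$\int(\theta-b)f^2d\mu\ge0,\qquad\int|\nabla f|^2d\mu\le c\int(\theta-b)f^2d\mu .$$
Since $v<b$, $f$ is not constant. So $(\theta,f)$ is an optimiser, and it is split. Hence $t_j\to t$, and $D_j$ meets both half-spaces for large $j$.

Choose $h,s_0>0$ with $f\le t-3h$ on $\{|x_1|\le2s_0\}$. Let $A(l,s)=\Omega^j\cap\{u_j>l,\ |x_1|<s\}$. Then $|A(t-2h,2s_0)|\to0$. Test the equation with $\zeta(x_1)^2(u_j-l)_+$, where $\zeta$ is a cutoff. Because $\zeta$ does not depend on $y$, we obtain
$$(l'-l)^2|A(l',s')|^{2/p}\le\frac{C}{(s-s')^2}|A(l,s)|\qquad(t-2h\le l<l',\ \ s_0\le s'<s\le2s_0)$$
with $C$ independent of $j$. De Giorgi's iteration gives $|A(t-h,s_0)|=0$ for large $j$. Thus $u_j\le t-h<t_j$ near $\{x_1=0\}$.

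Every sequence of optimisers therefore has an eventually split subsequence. This proves the lemma. ∎

## 5. The weighted triangle and the proof of Theorem 2

For an exponential measure, the value of $J$ on a distant half-plane of mass $v$ is linear in $v$ to leading order. Dividing the mass between two half-planes therefore costs little. In a slightly obtuse wedge, their interaction gains a large multiple of $v^2$. Their intersection has mass $o(v^2)$, so a straight cut can remove it at negligible cost. We now make this precise.

Fix $\alpha$ slightly larger than $\pi/4$, and set
$$e_1=(\sin\alpha,\cos\alpha),\quad e_2=(-\sin\alpha,\cos\alpha),\quad\eta=-e_1\cdot e_2,\quad\tau=\tan(\alpha-\pi/4).$$
Then $\eta=2\tau/(1+\tau^2)$. We assume $0<\tau\le\eta\le1/10$.

Write $x=s_1e_1+s_2e_2$. On the wedge $W=\{s_1,s_2>0\}$ define
$$V=s_1+s_2=x_2/\cos\alpha,\qquad d\gamma=e^{-V}ds_1\,ds_2 .$$
With the notation $f_i=\partial f/\partial s_i=e_i\cdot\nabla f$, we have
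$$
(1-\eta^2)\nabla f\cdot\nabla g=f_1g_1+f_2g_2+\eta(f_1g_2+f_2g_1).\tag{9}
$$
For small $v$, let
$$a=\log(1/v),\qquad K=W\cap\{V<(2+\tau)a\},\qquad\mu=\gamma|_K/\gamma(K).$$
Thus $L=\Delta-(\cos\alpha)^{-1}\partial_{x_2}$.

**Proposition 11.** If $\eta$ is small enough and $v<v_0(\eta)$, every optimiser of $(J_v)$ on $(K,\mu)$ is split.

*Proof.* Throughout, $C$ denotes absolute constants, **independent of $\eta$ and $v$**. The notation $o(\cdot)$ refers to $v\to0$ with $\eta$ fixed, uniformly over optimisers. All statements are for $v<v_0(\eta)$. We write $\|\cdot\|$ for the norm of $L^2(W,\gamma)$.

We will use
$$
\int_{W\setminus K}V^p\,d\gamma=o(v^2)\qquad\text{for every }p\ge0.\tag{10}
$$
We will also use the Poincaré inequality for $e^{-s}ds$ on $(0,\infty)$, whose constant is $4$.

Let $(\theta,z)$ be an optimiser, with $\theta=1_{\{z>t\}}$. Its value is
$$E=J(\theta,z)=\int|\nabla z|^2d\mu=\int\theta z\,d\mu .$$
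By Lemma 4, $|\nabla z|\le Ca$ and $|z|\le Ca^2$. Extend $z$ to $W$ with the same bounds, and extend $\theta$ by zero. The Poincaré inequality for the product measure $\gamma$, together with (10), gives $E^2\le v\int z^2d\mu\le Cv(E+v^2)$. Hence
$$
\|z\|^2+\|\nabla z\|^2\le Cv.\tag{11}
$$

**Step 1. A competitor with two components.** We claim that
$$
E\ge2v-2av^2+\Big(\frac1{2\eta}-C\Big)v^2.\tag{12}
$$
Let $\xi_i=x\cdot e_i$, so that $\xi_1=s_1-\eta s_2$ and $\xi_2=s_2-\eta s_1$. Under $\gamma$, each $\xi_i$ has density $e^{-\xi}/(1+\eta)$ on $\xi>0$. Define $A\in[a,a+1]$ by $e^{-A}=(1+\eta)v/2$.

The sets $G_i=\{\xi_i>A\}$ have $\gamma$-measure $v/2$. They are disjoint in $K$, since there $\xi_1+\xi_2=(1-\eta)V<2a$. Let
$$U(r)=e^r\quad(r\le0),\qquad U(r)=1+r\quad(r\ge0),$$
and put $U_i=U(\xi_i-A)$ and $U_i'=U'(\xi_i-A)$. Direct integration gives
$$\int_{G_i}U_i\,d\gamma=v,\qquad\int(U_i')^2d\gamma\le v+v^2,\qquad\int U_i\,d\gamma\le\frac{vA}2+2v .$$
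Moreover,
$$\int U_1'U_2'\,d\gamma\ge e^{-2A}\int_{W\cap\{V<a\}}e^{-\eta V}ds_1ds_2\ge\frac{v^2}{4\eta^2}(1-o(1)).$$

Test $J$ with the pair $(1_{G_1}+1_{G_2},\,U_1+U_2)$, and note that
$$|\nabla(U_1+U_2)|^2=(U_1')^2+(U_2')^2-2\eta\,U_1'U_2'.$$
By (10), passing from $\gamma$ to $\mu$ and correcting the mass to exactly $v$ changes the value by $o(v^2)$. This proves (12).

**Step 2. The threshold satisfies $t\ge1-o(1)$.** First, for fixed $\varepsilon>0$,
$$
\sup_{K\cap\{V\le(1-\varepsilon)a\}}|z|=o(1).\tag{13}
$$
Indeed, suppose $|z(x)|\ge h$ with $0<h\le1$. Then $|z|\ge h/2$ on $K\cap B_{h/(Ca)}(x)$. So (11) gives $h^4\le Ca^2e^{V(x)-a}$, which proves (13).

Put $t'=\max\{t,1/2\}$ and $p=(z-t')_+$. By (13), $p$ is supported in $\{V\ge a/2\}$. Also $\mu\{p>0\}\le v$, and the equation gives $\int|\nabla p|^2d\mu\le\int p\,d\mu$.

The field $x/|x|$ is tangent to the two sides of the wedge and points outward on the top side of $K$. Its weighted divergence is $(1-V)/|x|$. Since $|x|\le V$, this is at most $-1+2/a$ on the support of $p$. The divergence theorem gives
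$$(1-2/a)\int p\,d\mu\le\int|\nabla p|\,d\mu\le\Big(v\int p\,d\mu\Big)^{1/2}.$$
Thus $E\le t'v+\int p\,d\mu\le(t'+1+o(1))v$. By (12), $t'\ge1-o(1)$, and therefore $t=t'$.

**Step 3. The optimal set avoids the axis.** Let $\phi_0=\max\{s_1,s_2\}-\tau\min\{s_1,s_2\}$. We claim that
$$
\phi_0\ge(1-\tau/2)a\quad\text{on }\overline K\cap\{z\ge t\}.\tag{14}
$$
Since $\sqrt2\cos\alpha<1$, we can choose $R=R(\eta)$ so that
$$q:=\frac1{\sqrt2\cos\alpha}-\frac1{\sqrt2R}>1.$$
Set $\phi=\big(x_2+\sqrt{x_1^2+R^2}\big)/\sqrt2$ and $A_0=\cos(\alpha-\pi/4)$. Because $(x_2+|x_1|)/\sqrt2=A_0\phi_0$, we have
$$A_0\phi_0\le\phi\le A_0\phi_0+R,\qquad|\nabla\phi|\le1,\qquad-L\phi\ge q .$$

Let $\varepsilon=\tau/6$, and let $h=o(1)$ be the supremum in (13). Let $\phi_*$ be the minimum of $\phi$ on $\overline K\cap\{z\ge t\}$. Suppose that $\phi_*<A_0(1-2\varepsilon)a$, and consider the barrier
$$B=q^{-2}U\big(q(\phi-\phi_*)\big)+h+\|z\|_\infty\exp(\phi-\phi_*-A_0\varepsilon a).$$
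The function $U$ is $C^{1,1}$, convex and increasing, with $U'-U''=1_{(0,\infty)}$. Therefore
$$-LB\ge1_{\{\phi>\phi_*\}}\ge-Lz\quad\text{a.e. in }K.$$

On the top side of $K$, the outward derivative of $B$ is nonnegative. On the other two sides $\phi_0=V$, and we claim that $B\ge z$ there. If $V\le(1-\varepsilon)a$, then $z\le h$. Otherwise $\phi>\phi_*+A_0\varepsilon a$, and the last term of $B$ dominates $z$.

The weak maximum principle gives $z\le B$ in $K$. At a point attaining $\phi_*$ we obtain $t\le q^{-2}+o(1)$, which contradicts Step 2. So $\phi_*\ge A_0(1-2\varepsilon)a$, and (14) follows for small $v$.

On $\overline K\cap\{x_1=0\}$ we have $s_1=s_2$, so
$$\phi_0\le(1-\tau)(1+\tau/2)a<(1-\tau/2)a.$$
Hence $z<t$ on the axis.

Suppose from now on that the optimiser is not split. By symmetry we may assume $K\cap\{z>t\}\subset\{s_1>s_2\}$. Then (14) gives
$$
\theta=0\quad\text{on }\{s_1<\ell\},\qquad\ell=0.9\,a.\tag{15}
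$$
We will contradict (12).

**Step 4. The function $z$ is almost constant on the side $s_1=0$.** Put
$$\bar z(s_1)=\int_0^\infty z\,e^{-s_2}ds_2,\qquad z^\perp=z-\bar z.$$
We prove, by a weighted energy estimate of Agmon type, that
$$
\int_0^\infty z^\perp(0,s_2)^2e^{-s_2}ds_2\le Cv^2.\tag{16}
$$
Let $f$ be Lipschitz and vanish for $s_1\ge\ell$. The equation for $z$, (15) and (10) give
$$
\Big|\int_W\nabla z\cdot\nabla f\,d\gamma\Big|\le v\big(\|f\|+\|\nabla f\|\big).\tag{17}
$$

Let $k=3/5$, and define
$$\zeta(s_1)=\big(e^{-k(s_1-2)_+}-e^{-k(\ell-2)}\big)_+,\qquad g=\zeta z^\perp,\qquad Y^2=\|g_1\|^2+\|g_2\|^2+\|\zeta\bar z'\|^2 .$$
The Poincaré inequality in $s_2$ gives $\|g_2\|^2\ge\|g\|^2/4$. Let $\chi=\min\{s_1/4,1/2\}$. Expanding $\|g_1-\chi g\|^2\ge0$ and integrating by parts gives
$$\|g_1\|^2\ge\int(\chi-\chi^2-\chi')g^2d\gamma .$$
The coefficient is at least $-1/4$ for $s_1<2$ and equals $1/4$ for $s_1>2$. Adding the two inequalities yields $\|g1_{\{s_1>2\}}\|^2\le2Y^2$.

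We have $|\zeta'|\le k(\zeta+e^{-k(\ell-2)})1_{\{s_1>2\}}$ and $e^{-k\ell}=v^{0.54}$. So (11) gives
$$
\|\zeta'z^\perp\|\le\sqrt2\,kY+Cv.\tag{18}
$$

Now take $f=\zeta g-\int_{s_1}^\infty\zeta^2\bar z'\,ds$. Since $2k>1$, the integral term is bounded by $\|\zeta\bar z'\|(\int_0^\infty\zeta^2e^sds)^{1/2}\le CY$. With $G=g_1+\zeta\bar z'$, we have
$$\zeta z_1=G-\zeta'z^\perp,\qquad f_1=\zeta(G+\zeta'z^\perp),\qquad\zeta z_2=g_2,\qquad f_2=\zeta g_2 .$$
Also $\|G\|^2+\|g_2\|^2=Y^2$, because $g_1$ has mean zero in $s_2$. It follows that $\|f\|+\|\nabla f\|\le C(Y+v)$. By (9),
$$(1-\eta^2)\int\nabla z\cdot\nabla f\,d\gamma=Y^2-\|\zeta'z^\perp\|^2+2\eta\int Gg_2\,d\gamma .$$
Combining this with (17) and (18),
$$(1-\eta)Y^2-(\sqrt2\,kY+Cv)^2\le Cv(Y+v).$$
Since $2k^2=0.72<0.9\le1-\eta$, we conclude that $Y\le Cv$. The trace inequality in $s_1$ for $g$, together with $\zeta(0)\ge1/2$, gives (16).

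**Step 5. An upper bound for $E$.** Let $Z=z-\bar z(0)$. Since $|\nabla Z|^2\ge Z_1^2$, (10) gives
$$E\le\int_W\big(2(\theta-v)Z-Z_1^2\big)d\gamma+o(v^2).$$
Fix $s_2$ and write $s=s_1$. Put $T(s)=\int_s^\infty\theta e^{-r}dr$ and $m=T(0)$. Integrating by parts and completing the square,
$$
\int_0^\infty\big(2(\theta-v)Z-Z_1^2\big)e^{-s}ds\le2(m-v)Z(0,s_2)+\int_0^\infty(T-ve^{-s})^2e^sds.\tag{19}
$$
We have $0\le T\le T^*:=\min\{m,e^{-s}\}$. Hence $(T-ve^{-s})^2\le(T^*-ve^{-s})^2+v^2e^{-2s}$, and the last integral in (19) is at most
$$2m-m^2-2vm\log(1/m)+2v^2=2(1-av)m-m^2+2vm\log(m/v)+2v^2 .$$
Next use the elementary bounds
$$2vm\log(m/v)\le\tfrac12m^2+Cv^2,\qquad2(m-v)Z(0,s_2)\le\tfrac12m^2+v^2+3Z(0,s_2)^2 .$$
They show that (19) is at most $2(1-av)m+Cv^2+3Z(0,s_2)^2$.

Integrate against $e^{-s_2}ds_2$. The mean of $m$ is $v+o(v^2)$, and $Z(0,\cdot)=z^\perp(0,\cdot)$. By (16),
$$E\le2v-2av^2+Cv^2 .$$
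The constants here and in (12) are absolute. So the two bounds are incompatible when $\eta$ is small. ∎

**Proof of Theorem 2.** Fix $\eta$ as in Proposition 11. Let $\beta$ be so small that $b<v_0(\eta)$, and take the weighted triangle with $v=b$.

Let $\mu_n$ be proportional to $(1-V/n)^ndx$ on $K$. These densities converge uniformly to that of $\mu$. Put $v_n=b(1-1/n)$. By Lemma 9, for all large $n$ every optimiser of $(P_{b,v_n})$ on $(K,\mu_n)$ is split.

Fix any such $n$, and take $r=1-V/n$. Since $r$ is affine, $\Omega^0\subset\mathbb R^{n+2}$ is convex. Approximate it from outside by smooth strictly convex domains $\Omega^j$. These contain a fixed ball and have bounded diameter, so they satisfy a uniform cone condition. Their linear images $\Omega_j$ are smooth and strictly convex. Lemma 10 completes the proof. ∎

## 6. Proof of Theorem 3

We construct a weighted interval with two bottlenecks. Fix $0<l<b/4$. Let $\varrho_j$ be smooth positive functions on $[0,1]$ such that $\varrho_j\,ds$ converges weakly to the sum of the unit masses at $l$ and $1-l$. Let $(K_j,\mu_j)$ be the image of $((0,1),ds)$ under the map $x=\int_{1/2}^s\varrho_j^{1/2}$.

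On $(K_j,\mu_j)$, problem $(P_{b,v})$ amounts to maximising
$$\int_0^1(\theta-b)f^2ds\qquad\text{subject to}\qquad\int_0^1\frac{f'(s)^2}{\varrho_j(s)}\,ds\le1 .$$
The constraint gives $|f(s)-f(s')|^2\le\int_s^{s'}\varrho_j$ for $s<s'$. The maximum is positive and $v<b$, so maximisers $f_j\ge0$ are uniformly bounded.

Along subsequences, the $f_j$ converge locally uniformly off $\{l,1-l\}$ to a step function. Call its values $f_0\geq0$ on $(l,1-l)$, $f_0+d_1$ on $I_1=(0,l)$, and $f_0+d_2$ on $I_2=(1-l,1)$. Cauchy–Schwarz near each jump gives $d_1^2+d_2^2\le1$. Conversely, every such step function is a limit of functions whose energies tend to $d_1^2+d_2^2$: take $f'$ proportional to $\varrho_j$ on each half of the interval.

The limit, together with the weak-$*$ limit $\theta$ of the $\theta_j$, therefore maximises
$$F=\sum_{i=1}^2p_i(d_i^2+2d_if_0)-(b-v)f_0^2,\qquad p_i=\int_{I_i}(\theta-b)\,ds\in[-bl,\,p],$$
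where $p=(1-b)l$.

First take $v=2l$. Put $g=b-2l$, so that $g>2l$, and put $M=p+2p^2/g$. Then
$$\frac{p_i^2}{M-p_i}\le\frac g2,$$
with equality only when $p_i=p$. For $p_i\ge0$ this follows from monotonicity. For $p_i<0$ the quotient is at most $|p_i|<l$. Maximising in $f_0$ and applying Cauchy–Schwarz,
$$F\le\sum p_id_i^2+\frac1g\Big(\sum p_id_i\Big)^2\le\sum p_id_i^2+\sum(M-p_i)d_i^2\le M .$$
With $f_0\ge0$, equality holds exactly when $p_1=p_2=p$, $d_1=d_2=1/\sqrt2$ and $f_0=\sqrt2\,p/g$.

By compactness we can now fix $v$ slightly smaller than $2l$ so that every maximiser with $f_0\ge0$ has $p_i>0$ and $d_i>0$ for $i=1,2$. Since $p_i>0$, the sets $\{f_j>t_j\}$ eventually meet both $I_1$ and $I_2$. Since $v<|I_1\cup I_2|$, along each convergent subsequence we have
$$\liminf t_j\ge f_0+\min\{d_1,d_2\}>f_0=\lim f_j(1/2).$$
So for large $j$, every optimiser of $(P_{b,v})$ on $(K_j,\mu_j)$ is split.

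Fix such a $j$. Apply Lemma 10 with $k=1$, $n=N-1$, and $r^n$ equal to the density of $\mu_j$. Here $\Omega^0$ is a tube of revolution. Enlarging it slightly and rounding its rims gives smooth approximating domains that are diffeomorphic to a ball and satisfy a uniform cone condition. ∎
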